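# Eigenvalue Expansions, Hessenberg Varieties, and Polarizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shifting the invariants of a complex semisimple Lie algebra $\mathfrak g$ along a regular semisimple element $y$ produces the Mishchenko–Fomenko map $\Phi:\mathfrak g\to\mathbb C^b$. Kostant proved that the fibers of $\Phi$ polarize a dense open part of every regular adjoint orbit, and that the Hessenberg variety $e+\mathfrak b_-$ cuts out a transversal Lagrangian section. We give a short proof. The main step inverts $\Phi$ on $e+\mathfrak b_-$ directly: a point $x$ is recovered, one height at a time, from the Taylor expansion in $s$ of the eigenvalues of $y+sx$. The proof uses only textbook Lie theory and the inverse function theorem. In particular it assumes neither the independence of the shifted invariants nor Kostant's slice theorem and regularity criterion.

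**Keywords:** argument shift method, Hessenberg variety, adjoint orbit, Lagrangian fibration, polarization

**MSC classification codes:** 17B63, 17B08, 53D12, 53D17

## 0. Introduction

**0.1.** Throughout, $\mathfrak g=\mathfrak n_-+\mathfrak h+\mathfrak n$ is a triangular decomposition of a complex semisimple Lie algebra of rank $\ell$, with adjoint group $G$ and Killing form $(\,,\,)$. Write $\mathfrak b=\mathfrak h+\mathfrak n$, $\mathfrak b_-=\mathfrak h+\mathfrak n_-$, $n=\dim\mathfrak n$ and $b=n+\ell$. The connected subgroups with Lie algebras $\mathfrak b$ and $\mathfrak n_-$ are $B$ and $N_-$. An element $z$ is *regular* when its centralizer $\mathfrak g^z$ has dimension $\ell$. The orbits of regular elements are symplectic manifolds of dimension $2n$, and $R$ denotes the set of these orbits.

Choose homogeneous generators $I_1,\dots,I_\ell$ of the invariant polynomials on $\mathfrak g$, of degrees $d_1,\dots,d_\ell$, and put $I=(I_1,\dots,I_\ell)$. Fix a regular $y\in\mathfrak h$. There are $b$ derivatives $\partial_y^kI_j$ with $0\le k<d_j$. List them as $q_1,\dots,q_b$, beginning with $I_1,\dots,I_\ell$, and put
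$$\Phi=(q_1,\dots,q_b):\mathfrak g\to\mathbb C^b .$$
The points where $d\Phi$ has rank $b$ are called *strongly regular*. They form a Zariski open set $\mathfrak g^{\rm sreg}$.

Let $e$ be a sum of nonzero root vectors, one for each simple root. The *Hessenberg variety* is $\mathrm{Hess}=e+\mathfrak b_-$. For $O\in R$ and $x\in\mathrm{Hess}$ set
$$O^{\rm sreg}=O\cap\mathfrak g^{\rm sreg},\qquad \mathrm{Hess}(O)=O\cap\mathrm{Hess},\qquad F_x=\{z\in\mathfrak g^{\rm sreg}\mid\Phi(z)=\Phi(x)\}.$$
Our subject is the main theorem of [K3] (Theorems 0.6 and 4.14 there). We state it together with its companions, Theorems 0.3–0.5 of that paper.

**Theorem 0.1** (Kostant). *Every point of $\mathrm{Hess}$ is strongly regular, and every strongly regular point is regular. For each $O\in R$ the following hold.*

*(a) $O^{\rm sreg}$ is Zariski open and dense in $O$, and $\mathrm{Hess}(O)$ is a Lagrangian submanifold of $O^{\rm sreg}$ on which $N_-$ acts simply transitively.*

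*(b) For $x\in\mathrm{Hess}(O)$ the fiber $F_x$ lies in $O^{\rm sreg}$ and is a Zariski closed Lagrangian submanifold of it. These fibers form a polarization*
$$O^{\rm sreg}=\bigsqcup_{x\in \mathrm{Hess}(O)}F_x. \tag{0.1}$$

*(c) For $x\in\mathrm{Hess}(O)$ one has $F_x\cap\mathrm{Hess}(O)=\{x\}$ and $T_xO=T_xF_x\oplus T_x\mathrm{Hess}(O)$.*

*Moreover, the Hamiltonian vector fields of the $q_i$ span an involutive distribution of rank $n$ on $\mathfrak g^{\rm sreg}$. Its leaves are the irreducible components of the $F_x$, $x\in\mathrm{Hess}$. These are also the connected components of the $F_x$, in both the Zariski and the complex topology.*

**0.2.** The difficulty lies in the following statement, which is implicit in [T] and is Theorem 3.6 of [K3].

**Theorem 0.2** (Tarasov). *The restriction $\Phi:\mathrm{Hess}\to\mathbb C^b$ is an isomorphism of algebraic varieties.*

The proof in [K3] has three stages. A recursion of Mishchenko and Fomenko [M-F] shows that the differentials of the $q_i$ at $e$ span $\mathfrak b$. The degrees of the $q_i$ are then matched with the heights of the roots. Finally, a weight analysis puts the restrictions of the $q_i$ in triangular form. To reach Theorem 0.1 one also invokes the differential criterion for regularity and the slice theorems of [K1] and [K2].

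Bolsinov's theory of pencils of skew forms, combined with [K1], gives short proofs that $O^{\rm sreg}$ is dense, even for nonsemisimple regular $y$; see [Bo1], [P-Y1], [C-R-R] and [P-Y2]. Those arguments compute the rank of $d\Phi$ and do not show that each fiber meets $\mathrm{Hess}$ exactly once. For that fact the study of the fibers in [C-R] relies on [T].

**0.3.** We replace all three stages by one identity. For $x\in\mathrm{Hess}$ and small $s$,
$$y+sx=\exp(\operatorname{ad}u(s))\,\bigl(h(s)+se\bigr),\qquad u(s)\in\mathfrak n_-,\quad h(s)\in\mathfrak h,\quad u(0)=0 .$$
The series $h(s)$ is determined by $\Phi(x)$. At each height the identity contains one new component of $x$ and one new component of $u(s)$. The first is constant in $s$ and the second has no constant term, so both can be read off. This proves Theorem 0.2 without calculating any differential of $\Phi$ (§2). The $N_-$-orbit structure of $\mathrm{Hess}$, an input in [K3], then comes out as a consequence (§4).

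The ingredients have precedents. The normal form $h+se$ is the finite-dimensional version of the Miura gauge of Drinfeld and Sokolov [D-S]. Solving for an element of $N_-$ height by height is familiar from [K2] and [D-S]. Expanding local invariants at $y$ is a known way to generate the Mishchenko–Fomenko algebra; see [Bo2]. The contribution of this paper is their use to invert $\Phi$, which we have not found in the literature. The two propositions of §3 and their arguments are standard, and we include them to make the proof complete.

## 1. Invariants and the height grading

**1.1.** Write $\mathfrak g=\bigoplus_k\mathfrak g_k$, where $\mathfrak g_0=\mathfrak h$ and, for $k\ne0$, $\mathfrak g_k$ is the sum of the root spaces of height $k$. The component of $v\in\mathfrak g$ in $\mathfrak g_k$ is denoted by $v_k$. Let $w\in\mathfrak h$ be the element acting as $2k$ on $\mathfrak g_k$. Since $[e,\mathfrak g_{-1}]=\mathfrak h$, there is an $\mathfrak{sl}_2$-triple $\{w,e,f\}$. Highest weights of finite-dimensional $\mathfrak{sl}_2$-modules are nonnegative, so
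$$\operatorname{ad}e\ \text{ is injective on }\mathfrak n_-. \tag{1.1}$$
Conjugating by $\exp tw$ and letting $t\to-\infty$ gives
$$I(h+v)=I(h)\qquad(h\in\mathfrak h,\ v\in\mathfrak n). \tag{1.2}$$

**1.2.** We use two classical facts about the restriction of $I$ to $\mathfrak h$.

(i) The $I_j|_{\mathfrak h}$ freely generate the invariants of the Weyl group (Chevalley; [Bou], Ch. VIII, §8.3). In particular, two points of $\mathfrak h$ with the same image under $I$ are conjugate.

(ii) The Jacobian of $I|_{\mathfrak h}$ is a nonzero multiple of the product of the positive roots ([H], §3.13). In particular $\sum d_j=b$, and $I|_{\mathfrak h}$ is biholomorphic near $y$.

The Killing form lets us regard the differential $dp(z)$ of a polynomial $p$ as an element of $\mathfrak g$. Invariance of $I_j$ gives
$$[z,dI_j(z)]=0\qquad(z\in\mathfrak g). \tag{1.3}$$
Thus $dI_j(y)\in\mathfrak g^y=\mathfrak h$, and by (ii)
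$$dI_1(y),\dots,dI_\ell(y)\ \text{ span }\mathfrak h. \tag{1.4}$$

**1.3.** The orbit through $z$ has tangent space $[z,\mathfrak g]$ and symplectic form
$$\omega_z([z,v],[z,v'])=(z,[v',v]). \tag{1.5}$$
The Hamiltonian vector field of $p$ takes the value $[z,dp(z)]$ at $z$.

## 2. The Hessenberg variety and the eigenvalues of $y+sx$

**2.1.** Consider the map
$$\mathfrak n_-\times\mathfrak h\times\mathbb C\to\mathfrak b_-+\mathbb Ce,\qquad (u,h,s)\mapsto\exp(\operatorname{ad}u)(h+se)\in se+\mathfrak b_- .$$
It sends $(0,y,0)$ to $y$. Its differential there is $(u,h,s)\mapsto[u,y]+h+se$, which is bijective because $y$ is regular. For $x\in\mathrm{Hess}$ and small $s$ we may apply the local inverse to the point $y+sx\in se+\mathfrak b_-$. This proves

**Proposition 2.1.** *For each $x\in\mathrm{Hess}$ there are functions $u(s)\in\mathfrak n_-$ and $h(s)\in\mathfrak h$, holomorphic near $s=0$, such that $u(0)=0$, $h(0)=y$ and*
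$$y+sx=\exp(\operatorname{ad}u(s))\,\bigl(h(s)+se\bigr). \tag{2.1}$$

**2.2.** Let $A$ be the algebra of functions on $\mathrm{Hess}$ that are polynomials in $q_1,\dots,q_b$. Regard $u$ and $h$ as power series in $s$ whose coefficients are $\mathfrak g$-valued functions of $x\in\mathrm{Hess}$. Call such a series *spectral* if every coordinate of every coefficient belongs to $A$. Spectral series are closed under sums, brackets, multiplication by $s$ and fixed linear maps of $\mathfrak g$.

**Proof of Theorem 0.2.** Apply $I_j$ to (2.1). By (1.2) and homogeneity,
$$I_j(h(s))=I_j(y+sx)=I_j(y)+\sum_{k=0}^{d_j-1}\frac{s^{d_j-k}}{k!}\,(\partial_y^kI_j)(x). \tag{2.2}$$
Substituting (2.2) into the Taylor series at $I(y)$ of the local inverse of $I|_{\mathfrak h}$, we see that $h$ is spectral.

Now let $k\ge0$ and assume that $u_{-1},\dots,u_{-k}$ are spectral; for $k=0$ nothing is assumed. Take the component of height $-k$ in (2.1). On the left it is $y_{-k}+sx_{-k}$. On the right it is a finite linear combination of terms obtained from $h$ or $se$ by bracketing with components of $u$. As $h$ has height $0$ and $e$ has height $1$, the only term containing a component of $u$ of height less than $-k$ is $s[u_{-k-1},e]$. All the other terms are spectral. Hence
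$$s\,x_{-k}-s\,[u_{-k-1}(s),e]\quad\text{is spectral}. \tag{2.3}$$
Since $u(0)=0$, the second term in (2.3) is divisible by $s^2$, whereas the first is linear in $s$. So each term is spectral by itself. Therefore the coordinates of $x_{-k}$ lie in $A$, and $u_{-k-1}$ is spectral by (1.1).

By induction all coordinates of $x$ lie in $A$. This says that $\Phi:\mathrm{Hess}\to\mathbb C^b$ is a closed embedding. As $\dim\mathrm{Hess}=b$, it is an isomorphism. QED

**Remark 2.2.** For $\mathfrak g=\mathfrak{sl}_m$ the entries of $h(s)$ are the eigenvalues of $y+sx$, and the proof rebuilds the matrix $x$ one diagonal at a time. For instance, if
$$y=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad x=\begin{pmatrix}a&1\\c&-a\end{pmatrix},$$
then $h(s)=(1+as+\tfrac12cs^2+\cdots)\,y$.

## 3. Strong regularity and regular orbits

**3.1.** The next proposition combines the commutativity argument of [M-F] with the linear algebra of pencils; compare [Bo1] and the appendix of [P-Y1].

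**Proposition 3.1.** *Let $z\in\mathfrak g^{\rm sreg}$, and let $D$ be the span of $dq_1(z),\dots,dq_b(z)$. Then $z$ is regular, $\ker d\Phi_z=[z,D]$, and this subspace is Lagrangian for $\omega_z$.*

**Proof.** Put $P_j(t)=dI_j(z+ty)$. Up to nonzero factors, the coefficients of these polynomials in $t$ are the $dq_i(z)$. Hence $D$ is spanned by the values $P_j(t)$ with $t\ne0$. The leading coefficients are the $dI_j(y)$, so $\mathfrak h\subset D$ by (1.4). By (1.3),
$$[z+ty,P_j(t)]=0. \tag{3.1}$$
Thus $[z,D]=[y,D]$. Since $\ker\operatorname{ad}y=\mathfrak h\subset D$, this space has dimension $b-\ell=n$.

By (3.1) again, $[P_i(s),P_j(t)]$ is orthogonal to both $z+sy$ and $z+ty$. It is therefore orthogonal to $z$ when $s\ne t$, and by continuity also when $s=t$. So $(z,[D,D])=0$. This means that $[z,D]$ is isotropic for $\omega_z$ and is contained in $D^\perp=\ker d\Phi_z$. As $\dim D^\perp=n$, we get $[z,D]=D^\perp$.

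Finally, $\mathfrak g^z$ is orthogonal to $[z,D]=D^\perp$ and so lies in $D$. Hence $\dim\mathfrak g^z=\dim D-\dim[z,D]=\ell$. The orbit of $z$ thus has dimension $2n$, and $[z,D]$ is Lagrangian. QED

**3.2.** We also need the following result of [K1], which we prove by the usual dense orbit argument.

**Proposition 3.2.** *Regular elements $z,z'$ with $I(z)=I(z')$ are conjugate.*

**Proof.** Let $h\in\mathfrak h$ be any conjugate of the semisimple part of $z$. Then $z$ is conjugate to $h+v$ with $v\in\mathfrak g^h$ nilpotent. Since $\mathfrak b\cap\mathfrak g^h$ is a Borel subalgebra of $\mathfrak g^h$, a further conjugation fixing $h$ moves $v$ into $\mathfrak n$. In particular $I(z)=I(h)$ by (1.2). The same reasoning applies to $z'$, and by §1.2(i) we may use the same $h$ for both.

So assume $z,z'\in h+\mathfrak n$. This $n$-dimensional affine space is stable under $B$, and the $B$-orbit of a regular element has dimension at least $b-\ell=n$. Hence $B\cdot z$ and $B\cdot z'$ are both Zariski open in $h+\mathfrak n$, and they meet. QED

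## 4. The polarization of regular orbits

**4.1. Proof of Theorem 0.1.** Theorem 0.2 gives $\mathrm{Hess}\subset\mathfrak g^{\rm sreg}$, and strongly regular points are regular by Proposition 3.1. Fix $O\in R$. Let $c\in\mathbb C^\ell$ be the value of $I$ on $O$, and put $L=\{c\}\times\mathbb C^n\subset\mathbb C^b$. Proposition 3.2 now yields
$$O^{\rm sreg}=\mathfrak g^{\rm sreg}\cap\Phi^{-1}(L). \tag{4.1}$$
Intersecting with $\mathrm{Hess}$ and using Theorem 0.2, we find that
$$\Phi:\mathrm{Hess}(O)\to L\ \text{ is an isomorphism}. \tag{4.2}$$

(a) By (4.2), $\mathrm{Hess}(O)$ is a connected $n$-dimensional submanifold of $O^{\rm sreg}$. In particular the Zariski open subset $O^{\rm sreg}$ of the irreducible variety $O$ is nonempty, hence dense.

The group $N_-=\exp\mathfrak n_-$ preserves $\mathrm{Hess}(O)$ and acts freely on it. Indeed, let $x\in\mathrm{Hess}$ and $0\ne u\in\mathfrak n_-$, and let $u_{-k}$ be the nonzero component of $u$ of greatest height. Then the component of $\exp(\operatorname{ad}u)x-x$ of height $1-k$ is $[u_{-k},e]$, which is nonzero by (1.1). Every $N_-$-orbit in $\mathrm{Hess}(O)$ is thus $n$-dimensional and open, so there is only one.

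It follows that $T_x\mathrm{Hess}(O)=[x,\mathfrak n_-]$ for $x\in\mathrm{Hess}(O)$. Now $(x,[\mathfrak n_-,\mathfrak n_-])=0$, because $x$ involves only heights $\le1$ and $[\mathfrak n_-,\mathfrak n_-]$ only heights $\le-2$. By (1.5), $\mathrm{Hess}(O)$ is Lagrangian.

(b) The inclusion $F_x\subset O^{\rm sreg}$ and the decomposition (0.1) follow from (4.1) and (4.2). Since $\Phi$ is a submersion on $\mathfrak g^{\rm sreg}$, each $F_x$ is a nonsingular closed subvariety of $\mathfrak g^{\rm sreg}$ with $T_zF_x=\ker d\Phi_z$. It is Lagrangian by Proposition 3.1.

(c) By (4.2), $F_x$ meets $\mathrm{Hess}(O)$ only at $x$. The map $d\Phi_x$ vanishes on $T_xF_x$ and is injective on $T_x\mathrm{Hess}(O)$. So these two $n$-dimensional subspaces of $T_xO$ are complementary.

For the last assertion, Proposition 3.1 identifies the span of the Hamiltonian vector fields with $\ker d\Phi$. This is the tangent distribution to the fibers of a submersion. It is therefore involutive, and its leaves are the connected components of the fibers in the complex topology. By Theorem 0.2 every fiber is some $F_x$. Since $F_x$ is nonsingular, its finitely many irreducible components are disjoint. An irreducible complex variety is connected in the complex topology ([S], Ch. VII, §2), so these are the connected components in either topology. QED

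**4.2.** As in [T] and [K3], maximality of the Mishchenko–Fomenko algebra follows.

**Theorem 4.1** (Tarasov). *The algebra $\mathbb C[q_1,\dots,q_b]$ is a maximal Poisson commutative algebra of polynomials on $\mathfrak g$.*

**Proof.** The $q_i$ Poisson commute on the dense set $\mathfrak g^{\rm sreg}$ by Proposition 3.1, hence everywhere. Suppose that a polynomial $p$ commutes with all of them. By Theorem 0.2 we may subtract a polynomial in the $q_i$ and assume that $p$ vanishes on $\mathrm{Hess}$. By the same theorem, $\Phi(z)$ and the $\mathfrak n$-component of $z-e$ together form local coordinates near $z=e$. By Proposition 3.1, $p$ is locally independent of the last $n$ coordinates, and it vanishes where they vanish. Hence $p=0$. QED
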